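# The optimal exponent in the small value estimates for $\mathbb G_a\times\mathbb G_m$

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the result

Roy [R1] showed that Schanuel's conjecture is equivalent to a small value estimate on $G=\mathbb C\times\mathbb C^\times$ involving derivatives and translations. Two model cases have since been studied. We determine the optimal exponent in both.

Fix $1<\sigma<2$, and let the operator $\Theta$ on $\mathbb C[x,y]$ and the number $\beta$ be as in one of the following cases.

* **Case I (derivatives).** $\Theta=\partial_x+y\partial_y$, and $\beta>\sigma$.
* **Case II (translations).** $\Theta F=F(x+r,sy)$ with $r,s\in\mathbb Q^\times$, $s\ne\pm1$, and $\beta>\sigma+1$.

Say that $\gamma=(\xi,\eta)\in G$ has *property $S(\nu)$* if, for every large integer $D$, there is a non-zero $P_D\in\mathbb Z[x,y]$ of degree at most $D$, with coefficients bounded by $\exp(D^\beta)$, such that
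$$|\Theta^jP_D(\gamma)|\le\exp(-D^\nu)\qquad(0\le j<D^\sigma).$$

Put $\nu_0=2+\beta-\sigma$. Every point has property $S(\nu)$ when $\nu<\nu_0$, by the box principle. Indeed, for $\beta<\nu<\nu_0$, one has $\exp(cD^{2+\beta})$ polynomials and $\exp(O(D^{\sigma+\nu}))$ boxes. The problem is whether $\nu>\nu_0$ forces $\gamma$ to be algebraic.

**Previous results.** The best results I know, quoted from memory, give this conclusion under the following conditions.

* Case I, Roy [R3]:
$$\nu>\nu_0+\frac{(\sigma-1)(2-\sigma)}{\beta+1-\sigma}.$$
* Case II, Nguyen and Roy [NR]: $\nu>\nu_0$ if $\sigma\ge3/2$, and
$$\nu>\nu_0+\frac{(\sigma-1)(3-2\sigma)}{2+\beta-2\sigma}\quad\text{if }\sigma<3/2.$$

These papers impose $3\lfloor D^\sigma\rfloor$ and $4\lfloor D^\sigma\rfloor$ conditions respectively. They also treat $\sigma=1$, where they are sharp. They leave a gap for all $1<\sigma<2$ in Case I and for $1<\sigma<3/2$ in Case II. We close both gaps.

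> **Theorem.** In both cases, if $\gamma$ has property $S(\nu)$ for some $\nu>2+\beta-\sigma$, then $\xi$ and $\eta$ are algebraic.

The exponent is best possible. No claim is made about Schanuel's conjecture itself.

**Method.** We use the strategy of Roy's paper on the multiplicative group [R2]. It replaces a polynomial by the gcd of its transforms, shows that the smallness of this gcd concentrates at one point, and applies Gel'fond's argument to a primary factor.

In two variables the gcd becomes a finite scheme. Common zeros of the transforms are already used in [R3, NR], which also contain versions of Lemmas 2 and 3 and the Philippon-type descent of §6. The new steps are:

* a sharp concentration lemma (Lemma 7), proved with an interpolation determinant in the style of Laurent;
* the extraction of a single primary component (Proposition 9);
* a height bound for an enlargement of that component (Lemmas 10–12).

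## 2. Notation and standard facts

Assume throughout that $\gamma$ has property $S(\nu)$, that $\delta=\nu-\nu_0>0$, and that $\gamma$ is **not** algebraic. For large $D$ put
$$B=D^\beta,\qquad T=\lfloor D^\sigma/4\rfloor,\qquad V=D^\nu/2 .$$
Then
$$D\le T,\qquad T\log D=o(B),\qquad B=o(V),\qquad TV\asymp D^{2+\delta}B. \tag{1}$$
In Case II we also have $DT=o(B)$. Implied constants depend only on $\gamma,\Theta,\beta,\sigma,\nu$.

**Polynomials.** Let $\mathcal P_L$ be the space of complex polynomials of degree at most $L$, with the Euclidean norm on coefficients. For a functional $\lambda$, let $\|\lambda\|_L$ be its norm on $\mathcal P_L$. For $L=O(D)$ and $j=O(T)$, the matrix of $\Theta^j$ on $\mathcal P_L$ is rational, with norm and common denominator at most $e^{O(B)}$. In these degrees, $\|FF'\|\le D^{O(1)}\|F\|\|F'\|$.

We identify $\mathcal P_L$ with the forms of degree $L$ in $x_0,x_1,x_2$, where $x=x_1/x_0$ and $y=x_2/x_0$. Points $\alpha\in\mathbb P^2(\mathbb C)$ are represented with $\max|\alpha_i|=1$. For a form $R$, we write $R[\alpha]=|R(\alpha_0,\alpha_1,\alpha_2)|$.

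For $\alpha\in G$ put $\lambda_{\alpha,j}(F)=\Theta^jF(\alpha)$, evaluated in affine coordinates. Write $\lambda_j=\lambda_{\gamma,j}$. Let $J$ be the span of $\lambda_0,\dots,\lambda_{T-1}$. Their common kernel $\mathfrak a$ is an ideal of $\mathbb C[x,y]$.

For a linear map between Hermitian spaces of equal dimension, $|\det|$ denotes the product of its singular values.

**Heights.** Let $h$ be the absolute logarithmic Weil height. For an algebraic point $\alpha\in\mathbb P^2$ with Galois orbit $Z$, put
$$t(\alpha)=t(Z)=|Z|\,(B+Dh(\alpha)).$$
For a subspace $U\subset\mathbb C^n$ defined over $\mathbb Q$, let $H(U)\ge1$ be the covolume of $U\cap\mathbb Z^n$. A subspace and its annihilator have the same height [S].

**Complete intersections.** Let $F_1,F_2$ be coprime integer ternary forms of degree $n$. Let $X$ be the finite scheme they define, with local lengths $m_\alpha(X)$. We use two standard facts.

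* **(F1)** If the linear form $\ell$ vanishes nowhere on $X$ and $L\ge2n-2$, then $F\mapsto F/\ell^L$ induces an isomorphism $\mathcal P_L/(F_1,F_2)_L\to\mathcal O(X)$. This follows from the Koszul resolution.
* **(F2)** The geometric and arithmetic Bézout theorems [BGS] give $\sum m_\alpha(X)=n^2$ and
$$\sum m_\alpha(X)h(\alpha)\le n\log(\|F_1\|\|F_2\|)+O(n^2).$$

**Lemma 1.** Let $\mathcal R\subset\overline{\mathbb Q}^n$ be Galois-stable and linearly independent, and put $h(\mathcal R)=\sum_{v\in\mathcal R}h(1:v)$. Its span $U$ is defined over $\mathbb Q$, and
$$\Big\|\bigwedge_{v\in\mathcal R}v\Big\|\ge e^{-h(\mathcal R)},\qquad H(U)\le n^{|\mathcal R|/2}e^{h(\mathcal R)}.$$

*Proof.* Galois automorphisms send $\omega=\bigwedge v$ to $\pm\omega$. So $\omega=c\omega_0$ with $c^2\in\mathbb Q$ and $\omega_0$ a primitive integer vector, and $H(U)=\|\omega_0\|$. Extend each absolute value of $\mathbb Q$ to $\overline{\mathbb Q}$, and let $|\cdot|_p$ denote the maximum norm. The product formula gives
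$$1\le H(U)=\|\omega\|\prod_{p<\infty}|\omega|_p\le\|\omega\|\prod_{p<\infty}\prod_v\max(1,|v|_p).$$
By Galois stability, $h(\mathcal R)=\sum_{p\le\infty}\sum_v\log\max(1,|v|_p)$. Both claims follow, the second by Hadamard's inequality. ∎

## 3. Interpolation

**Lemma 2.** There are $E_0,\dots,E_{T-1}\in\mathcal P_{D-1}$ with $\|E_j\|\le e^{O(B)}$ and $\lambda_i(E_j)=\delta_{ij}$ for $i,j<T$. Consequently, if $\lambda=\sum a_j\lambda_j\in J$, then $\max|a_j|\le e^{O(B)}\|\lambda\|_D$.

*Proof.* Let $n=\lceil\sqrt T\rceil$, so that $2n\le D$. Consider $F=\sum_{b<n}p_b(x)y^b$ with $\deg p_b<n$. Put $\theta_b=b$ in Case I and $\theta_b=s^b$ in Case II. Then $(\Theta-\theta_b)^n$ kills $p_by^b$. The $\theta_b$ have modulus at most $K$ and mutual distances at least $1/K$, with $K=n$ in Case I and $K=e^{O(n)}$ in Case II.

Let $w_b(z)=\prod_{b'\ne b}(z-\theta_{b'})^n$. For $a<n$, let $q_{a,b}$ be $(z-\theta_b)^aw_b$ times the Taylor polynomial of $1/w_b$ at $\theta_b$ of order $n-a-1$. Its degree is less than $n^2$. Cauchy's inequality on the circle of radius $1/(2K)$ shows that its coefficients are at most $K^{O(n^2)}\le e^{O(B)}$.

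We have $q_{a,b}(\Theta)F=(\Theta-\theta_b)^a(p_by^b)$. Its value at $\gamma$ is $\eta^bp_b^{(a)}(\xi)$ in Case I. In Case II it is $\eta^bs^{ab}$ times the $a$-th difference of $p_b$ at $\xi$ with step $r$. Taylor's or Newton's formula therefore gives
$$\|F\|\le e^{O(B)}\max_{j<n^2}|\lambda_j(F)|.$$
Thus $F\mapsto(\lambda_j(F))_{j<n^2}$ is an isomorphism whose inverse has norm at most $e^{O(B)}$. ∎

In Case II write $\gamma_i=(\xi+ir,\eta s^i)$. For $\alpha=(a,b)\in\mathbb C^2$ define
$$\Delta(\alpha)=\begin{cases}\max\big(|a-\xi|^T,\ |b-\eta e^{a-\xi}|\big)&\text{in Case I},\\ \min_{0\le i<T}|\alpha-\gamma_i|&\text{in Case II}.\end{cases}$$
The *proximity* of $\alpha\in\mathbb P^2$ is $c_\alpha=\log^+(1/\Delta(\alpha))$ if $\alpha\in G$, and $c_\alpha=0$ otherwise. It is finite at algebraic points, because $\gamma$ is not algebraic.

**Lemma 3.** For every algebraic $\alpha\in\mathbb P^2$ there is $R\in\mathfrak a\cap\mathcal P_D$ with $\|R\|=1$ and $R[\alpha]\ge e^{-c_\alpha-O(B)}$.

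*Proof.* Let $u$ be the maximum of $R[\alpha]$ over such $R$. We may assume $u\le e^{-CB}$ for a large constant $C$.

For $F\in\mathbb C[x,y]$ put $|F|_*=\max_{j<T}|\lambda_j(F)|$ and $\pi F=\sum\lambda_j(F)E_j$, so that $F-\pi F\in\mathfrak a$. Direct estimation gives $|F|_*\le e^{O(B)}\|F\|$ when $\deg_xF=O(T)$ and $\deg_yF=O(D)$.

Let $\mathrm{ev}$ be evaluation of forms of degree $D$ at $\alpha$, and put $\varphi=\mathrm{ev}\circ\pi$. Then $\varphi$ kills $\mathfrak a$, and
$$|\mathrm{ev}(F)-\varphi(F)|\le ue^{O(B)}\|F\|\qquad(F\in\mathcal P_D).$$
Hence $|\varphi(M)|\ge1/2$ for some $M\in\{1,x^D,y^D\}$. As a form of degree $D$, $\pi M$ is divisible by $x_0$. So $\alpha$ is an affine point $(a,b)$.

For any $F$ we have $\varphi((x-a)F)=\varphi(x\,\pi F)-\mathrm{ev}(x\,\pi F)$, and similarly for $y$. Thus
$$|\varphi((x-a)F)|,\ |\varphi((y-b)F)|\le ue^{O(B)}|F|_* .$$

Suppose $q\in\mathfrak a$ equals $f(x)$ or $y-f(x)$, with $\deg f\le T$ and $\|f\|\le e^{O(B)}$. Apply $\varphi$ to $(q-q(a,b))M$, writing $f(x)-f(a)$ as a multiple of $x-a$. This gives
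$$|q(a,b)|\le ue^{O(B)}A^T,\qquad A=\max(1,|a|). \tag{2}$$

In Case I, take $q=(x-\xi)^T$. Since $u\le e^{-CB}$, (2) forces $|a-\xi|<1$, and then $|a-\xi|^T\le ue^{O(B)}$. Taking next $q=y-\eta\sum_{j<T}(x-\xi)^j/j!$ gives $\Delta(\alpha)\le ue^{O(B)}$.

In Case II, take $q=\prod_{i<T}(x-\xi-ir)$. At $a$, all factors except a smallest one are $\gg A/T$. So $|a-\xi-ir|\le ue^{O(B)}A$ for some $i$, which forces $A\ll T$. Next take $q=y-f(x)$, where $f$ is the Lagrange polynomial through $\gamma_0,\dots,\gamma_{T-1}$. Again we obtain $\Delta(\alpha)\le ue^{O(B)}$.

This proves the lemma if $b\ne0$. If $b=0$, then $\Delta(\alpha)\ge e^{-O(T)}$, which also suffices. ∎

## 4. The gcd scheme

Divide $P_D$ by the largest possible power $y^k$, and call the quotient $P$. Then
$$|\Theta^jP(\gamma)|\le\exp(-2V+O(B))\qquad(j<4T). \tag{3}$$
This is immediate in Case II. In Case I it follows from $\Theta^jP=y^{-k}(\Theta-k)^jP_D$. In particular $D_0=\deg P\ge1$.

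The polynomials $P,\Theta P,\dots,\Theta^DP$ have no common factor. To see this, note that the only eigenvectors of $\Theta$ in Case I, and of $\Theta^k$ $(k\ge1)$ in Case II, are the monomials $cy^b$. Let $R$ be an irreducible factor of $P$, of multiplicity $k\le D$.

* In Case I we have $R\nmid\Theta R$, so $R\nmid\Theta^kP$.
* In Case II the $D+1$ polynomials $\Theta^{-j}R$ $(0\le j\le D)$ are pairwise non-proportional, so they cannot all divide $P$.

Each irreducible factor of $P$ therefore divides $\sum_{j\le D}m^j\Theta^jP$ for at most $D$ values of $m$. Choose an integer $1\le m\le D^2+1$ avoiding all these values, and clear denominators. We obtain $Q\in\mathbb Z[x,y]$, coprime to $P$, with $\|Q\|\le e^{O(B)}$.

View all these polynomials as forms of degree $D_0$, and define finite subschemes of $\mathbb P^2$ by
$$X=\{P=Q=0\},\qquad \Gamma=\{\Theta^jP=0:\ 0\le j\le3T\}\subset X .$$
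The scheme $\Gamma$ plays the role of the gcd in [R2].

For a subscheme $Y\subset X$ over $\mathbb C$, let $I_L(Y)\subset\mathcal P_L$ be the space of forms vanishing on $Y$, and let $U_L(Y)$ be its annihilator. Fix $\ell=x_0+m'x_1+m'^2x_2$, with $0\le m'\le2D^2$ an integer, vanishing nowhere on $X$. We record four properties.

* **(a)** $\sum_Z m_Z(X)\,t(Z)\ll D^2B$, where $Z$ runs over the Galois orbits in $X$ and $m_Z$ is the length at any point of $Z$. This is (F2).
* **(b)** For $L\ge2D$, the map $\mathcal P_L\to\mathcal O(Y)$ is onto. This follows from (F1).
* **(c)** For $L\ge3D$, the space $I_L(\Gamma)$ is spanned by monomial multiples of the $\Theta^jP$ with $j\le3T$. Indeed their span contains $(P,Q)_L$, and by (b) it maps onto the ideal of $\Gamma$ in $\mathcal O(X)$.
* **(d)** For $\alpha\in\Gamma\cap G$ and $j<2T$, the functional $\lambda_{\alpha,j}$ kills the ideal $(P,Q)$. Indeed $\Theta^iP(\alpha)=\Theta^iQ(\alpha)=0$ for all $i<2T$.

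**Lemma 4.** Let $Y\subset X$, $L\ge2D$, $L+k=O(D)$ and $R\in\mathcal P_k$. The transpose $R^*:U_{L+k}(Y)\to U_L(Y)$ of multiplication by $R$ satisfies
$$|\det R^*|\ge e^{-O(D^2B)}\prod_{\alpha\in Y}R[\alpha]^{m_\alpha(Y)} .$$

*Proof.* First take $Y=X$ and $R=\ell^k$. The map is bijective and sends integer points to integer points. Hence
$$|\det(\ell^k)^*|\ge H(U_L(X))/H(U_{L+k}(X))\ge e^{-O(D^2B)},$$
because $I_{L+k}(X)$ has a basis of $O(D^2)$ integer vectors of norm $e^{O(B)}$.

The map has at most $D^2$ singular values, each at most $e^{O(B)}$. So any product of them is at least $e^{-O(D^2B)}$. The same lower bound therefore holds for the determinant of its restriction to $U_{L+k}(Y)$.

For general $R$, the maps $R^*$ and $(\ell^k)^*$ differ by the transpose of multiplication by $R/\ell^k$ on $\mathcal O(Y)$. Its determinant has modulus $\prod(R[\alpha]/\ell[\alpha]^k)^{m_\alpha(Y)}$. Finally, $\ell[\alpha]^k\le e^{O(B)}$. ∎

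**Lemma 5.** For $3D\le L=O(D)$, there is a subspace $\mathcal E_L\subset I_L(\Gamma)$ of codimension at most $T/10$ on which $|\lambda_j(F)|\le e^{-V/2}\|F\|$ for all $j<T$.

*Proof.* By (c) and (3), $I_L(\Gamma)$ has a basis of $k=O(D^2)$ integer vectors $F_i$ with $\|F_i\|\le e^{O(B)}$ and $|\lambda_j(F_i)|\le e^{-V}$ for $j<T$.

The singular values of $(a_i)\mapsto\sum a_iF_i$ are at most $e^{O(B)}$, and their product is at least $1$. By (1), at most $T/10$ of them are below $e^{-V/3}$. Let $\mathcal E_L$ be the image of the span of the other singular vectors. Each $F\in\mathcal E_L$ has coordinates $|a_i|\le e^{V/3}\|F\|$, and the claim follows. ∎

## 5. Proximity and concentration

Let $\varepsilon>0$ be fixed. We say that $Y\subset X$ **$\varepsilon$-captures** a subspace $W\subset J$ if $\dim W\ge\varepsilon T$ and
$$|\lambda(F)|\le e^{-\varepsilon V}\|\lambda\|_D\,\|F\|\qquad(\lambda\in W,\ F\in I_{5D}(Y)).$$
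In that case every $\lambda\in W$ is within $e^{-\varepsilon V}\|\lambda\|_{5D}$ of $U_{5D}(Y)$.

**Lemma 6.** If $Y$ $\varepsilon$-captures a subspace, then
$$\sum_{\alpha\in Y}m_\alpha(Y)c_\alpha\ge\varepsilon^2TV-O(D^2B).$$

*Proof.* There is a single unit vector $R\in\mathfrak a\cap\mathcal P_D$ with $R[\alpha]\ge e^{-c_\alpha-O(B)}$ for all $\alpha\in Y$. Indeed, for a unit functional $\psi$ on $\mathbb C^n$, a random unit vector $R$ satisfies $|\psi(R)|^2<v$ with probability at most $nv$. Take $v=1/(2nD^2)$ and apply Lemma 3 at the at most $D^2$ points of $Y$.

Let $W$ be the captured subspace. It kills $R\,\mathcal P_{4D}\subset\mathfrak a$. Its orthogonal projection to $U_{5D}(Y)$ is therefore a subspace of dimension at least $\varepsilon T$ on which $R^*:U_{5D}(Y)\to U_{4D}(Y)$ has norm at most $D^{O(1)}e^{-\varepsilon V}$. Since $\|R^*\|\le D^{O(1)}$, we get
$$|\det R^*|\le\exp(-\varepsilon^2TV+O(D^2\log D)).$$
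Compare this with Lemma 4. ∎

The next lemma shows that proximity cannot be shared among several points.

**Lemma 7.** Let $Z,Z^*$ be Galois orbits in $\Gamma\cap G$, with $Z=Z^*$ in Case II. Suppose $\alpha^*\in Z^*$ satisfies $c_{\alpha^*}\ge c_\alpha$ for all $\alpha\in Z$. Then
$$\sum_{\alpha\in Z\setminus\{\alpha^*\}}c_\alpha\ll t(Z)+t(Z^*).$$

*Proof.* Put $t=t(Z)+t(Z^*)$. Consider the functionals $\lambda_{\alpha,j}$ with $\alpha\in Z\cup Z^*$ and $0\le j<2T$.

They are linearly independent on $\mathbb C[x,y]$. In Case I, those supported at a given point have distinct orders. In Case II they are evaluations at distinct points, since $a$ and $a+kr$ have different traces when $k\neq0$ and so are not conjugate.

By (d) and (b), they remain independent on $\mathcal P_{2D}$. Regard them as row vectors there. Each has height $O(B+Dh(\alpha))$. By Lemma 1, their wedge product $\omega$ satisfies $\|\omega\|\ge e^{-O(Tt)}$.

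Let $\alpha\in Z\setminus\{\alpha^*\}$ with $c_\alpha>0$. We claim that $T$ of the rows at $\alpha$ lie within $e^{-c_\alpha+O(B)}$ of the span of the rows at $\alpha^*$.

In Case II, the points $\alpha$ and $\alpha^*$ are within $e^{-c_\alpha}$ of some $\gamma_i$ and $\gamma_{i^*}$ respectively. At least $T$ integers $j$ have both $j$ and $j+i-i^*$ in $[0,2T)$. For these, both $\lambda_{\alpha,j}$ and $\lambda_{\alpha^*,j+i-i^*}$ are within $e^{-c_\alpha+O(B)}$ of $\lambda_{i+j}$.

In Case I, let $\xi+z$ and $\xi+z^*$ be the first coordinates of $\alpha$ and $\alpha^*$. For a unit vector $F\in\mathcal P_{2D}$, put $f(w)=F(\xi+w,\eta e^w)$. Up to errors $e^{-c_\alpha+O(B)}$, we have
$$\lambda_{\alpha,j}(F)=f^{(j)}(z),\qquad\lambda_{\alpha^*,j}(F)=f^{(j)}(z^*)\qquad(j<2T).$$
Also $|z-z^*|^T\le2^Te^{-c_\alpha}$. Taylor's formula then gives, for $j<T$,
$$\Big\|\lambda_{\alpha,j}-\sum_{k<T}\frac{(z-z^*)^k}{k!}\lambda_{\alpha^*,j+k}\Big\|_{2D}\le e^{-c_\alpha+O(B)}.$$
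This proves the claim.

Perform these row operations. Each unchanged row at a point $(a,b)$ has norm at most $e^{O(B)}\max(1,|a|,|b|)^{2D}$. Hadamard's inequality gives
$$\|\omega\|\le\exp\Big(-T\sum_{\alpha\in Z\setminus\{\alpha^*\}}c_\alpha+O(Tt)\Big).$$
The lemma follows. ∎

## 6. Proof of the Theorem in Case II

Let $W$ consist of the $\lambda\in J$ that vanish on the orthogonal complement of $\mathcal E_{5D}$ in $I_{5D}(\Gamma)$. By Lemmas 5 and 2, $\Gamma$ $\frac13$-captures $W$.

Lemma 6, together with (a) and (1), gives an orbit $Z\subset\Gamma\cap G$ with $\sum_{\alpha\in Z}c_\alpha\gg D^\delta t(Z)$. By Lemma 7, a single point $\alpha^*\in Z$ has $c_{\alpha^*}\gg D^\delta t(Z)$.

Translation by $(ir,s^i)$ with $|i|\le2T$ preserves degrees and changes heights by $O(T)$. It therefore changes $t$ by a bounded factor. Every orbit in $\Gamma\cap G$ has $2T$ distinct translates in $X$, by (d). Hence (a) gives
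$$t(\alpha)\le CD^{\nu_0}\qquad(\alpha\in\Gamma\cap G) \tag{4}$$
for a constant $C$.

Now translate $\alpha^*$ back towards $\gamma$, which distorts distances by a factor $e^{O(T)}$. Indicate the dependence on $D$ by a subscript. After enlarging $C$, we obtain an algebraic point $\alpha=\alpha^{(D)}\in G$ with
$$\log\frac1{|\alpha-\gamma|}\gg D^\delta t_D(\alpha),\qquad t_D(\alpha)\le CD^{\nu_0}. \tag{5}$$

For fixed $\alpha$, the ratio $t_E(\alpha)/E^{\nu_0}$ decreases in $E$, since $\nu_0>\beta>1$. Let $E$ be the largest integer for which it exceeds $C$. We have $\alpha^{(D)}\to\gamma$, and $\gamma$ is not algebraic. So Northcott's theorem shows that $E$ exists for large $D$ and tends to infinity with $D$. By (5), $E<D$. By maximality, $t_E(\alpha)\le t_{E+1}(\alpha)\ll E^{\nu_0}$.

Let $P^{(E)}$ be the polynomial $P$ of §4 at level $E$. By (3) and (5), there is a constant $c>0$ with
$$|\Theta^jP^{(E)}(\alpha)|\le\exp(-cE^\delta t_E(\alpha))\qquad(j\le3T_E).$$
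By Liouville's inequality, a non-zero value would be at least $\exp(-O(t_E(\alpha)))$. So all these values vanish, and $\alpha\in\Gamma_E$. Then (4) at level $E$ contradicts the choice of $E$. ∎

## 7. Proof of the Theorem in Case I

The descent of §6 is not sharp here, because $c_\alpha$ can shrink in proportion to $T$ when the level is lowered. We instead compare primary components at consecutive levels.

### 7.1. Extracting one primary component

For a polynomial $F$ put $f(z)=F(\xi+z,\eta e^z)$, so that $\lambda_j(F)=f^{(j)}(0)$. Let $\rho=e^{-V/T}$, and let $M(F)$ be the mean of $\log|f|$ on the circle $|z|=\rho$. Then $M(FF')=M(F)+M(F')$.

**Lemma 8.** If $3D\le L=O(D)$, $F\in I_L(\Gamma)$ and $\|F\|\le e^B$, then $M(F)\le-V/3$.

*Proof.* Let $q=\lfloor T/10\rfloor$. By Lemma 5, there are $a_0,\dots,a_q$ with $\max|a_j|=1$ and $F\sum a_j\,j!\,E_j\in\mathcal E_{L+D}$. Put $p(z)=\sum a_jz^j$.

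The first $T$ Taylor coefficients of $pf$ are then at most $e^{-V/2+O(B)}$. Moreover $|pf|\le e^{O(B)}$ on the unit disc. Since $\rho^T=e^{-V}$, it follows that $|pf|\le e^{-V/2+O(B)}$ on $|z|=\rho$.

The Mahler measure of $p(\rho z)$ is at least $(\rho/2)^q$. Thus $M(F)\le-V/2+V/10+O(B)\le-V/3$. ∎

**Proposition 9.** There is a constant $\varepsilon>0$ with the following property. For every large $D$, the component of $\Gamma$ at some point $\alpha^{(D)}\in G$ $\varepsilon$-captures
$$W_D=\operatorname{span}\{\lambda_j:0\le j<\varepsilon T\}.$$

*Proof.* Every orbit $Z\subset\Gamma\cap G$ satisfies $B\le t(Z)\ll D^2B$. Divide the orbits into at most $K=\lceil4/\delta\rceil+2$ classes, so that $t$ varies by a factor at most $D^{\delta/2}$ within each class. In each non-empty class, choose a point of largest proximity.

Let $Y_1,\dots,Y_k$ be the components of $\Gamma$ at the chosen points, and let $Y_0$ be the union of all the other components. Lemma 7 and (a) give
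$$\sum_{\alpha\in Y_0}m_\alpha(Y_0)c_\alpha\ll D^{2+\delta/2}B=o(TV). \tag{6}$$

Put $\varepsilon=1/(27(K+1))$. For any unit vectors $F_i\in I_{5D}(Y_i)$, the product $F_0\cdots F_k$ vanishes on $\Gamma$. So $\sum M(F_i)\le-V/3$ by Lemma 8. Consequently there is an index $i$ such that **every** unit vector $F\in I_{5D}(Y_i)$ satisfies $M(F)\le-9\varepsilon V$.

For such $F$ we have $\log|f|\le O(D)$ on the unit disc. The Poisson kernel of the disc of radius $\rho$ is at least $1/3$ on $|z|\le\rho/2$. So $\log|f|\le-3\varepsilon V+O(D)$ there, by subharmonicity. For $j<\varepsilon T$, Cauchy's inequality gives
$$|\lambda_j(F)|\le j!\,(2/\rho)^je^{-3\varepsilon V+O(D)}\le e^{-2\varepsilon V+O(B)}.$$
By Lemma 2, $Y_i$ $\varepsilon$-captures $W_D$. Lemma 6 and (6) exclude $i=0$. ∎

### 7.2. A monomial enlargement of small height

At $\alpha=(a,b)\in G$, use the local coordinates $z,w$ defined by
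$$x=a+z,\qquad y=be^z(1+w).$$
In these coordinates $\Theta=\partial_z$. The coefficient of $z^jw^k$ in $F$ is $\lambda_{\alpha,j,k}(F)/j!$, where
$$\lambda_{\alpha,j,k}(F)=\Big(\Theta^j\binom{y\partial_y}{k}F\Big)(\alpha). \tag{7}$$
Let $\operatorname{mon}_\alpha(F)\subset\mathbb C[[z,w]]$ be the ideal generated by the monomials occurring in $F$.

**Lemma 10.** If $\deg F\le D$, then $\operatorname{mon}_\alpha(F)\subset(F,\Theta F,\dots,\Theta^DF)$.

*Proof.* Let $\mu_l=z^{j_l}w^{k_l}$ $(1\le l\le n)$ be the minimal generators. The $j_l$ are distinct. The $k_l$ are distinct and at most $D$, so $n\le D+1$. We can write $F=\sum u_l\mu_l$ with units $u_l$. Then
$$(z\partial_z)^iF=\sum_l\big((z\partial_z+j_l)^iu_l\big)\mu_l\qquad(0\le i<n).$$
Modulo the maximal ideal, the coefficient matrix is $(j_l^{\,i}u_l(0))$, which is invertible by Vandermonde's formula. Solving for the $\mu_l$ proves the lemma. ∎

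Let $Z\subset\Gamma\cap G$ be an orbit, and put $d=|Z|$. Let $N(Z)$ be the scheme supported on $Z$ with local ideals $\operatorname{mon}_\alpha(P)+\operatorname{mon}_\alpha(Q)$. By Lemma 10, and since $2D\le3T$,
$$\Gamma_\alpha\subset N(Z)\subset X\qquad(\alpha\in Z), \tag{8}$$
where $\Gamma_\alpha$ is the component of $\Gamma$ at $\alpha$.

Let $\Sigma$ be the set of $(j,k)$ for which $z^jw^k$ lies outside the local ideal of $N(Z)$. By (7), it is the same at all $\alpha\in Z$. By (8), $|\Sigma|\le m_Z(X)$.

The next multiplicity estimate improves on Bézout's theorem when $B$ is small. It is what allows $\beta<2$.

**Lemma 11.** If $\Sigma$ contains $\{0,\dots,n-1\}\times\{0,\dots,k-1\}$, then $dkn^2\ll D^2B$.

*Proof.* Let $Y\subset X$ be the scheme with ideal $(z^n,w^k)$ at each point of $Z$. Its length is $m=dkn\le D^2$, so we may assume $n\ge2$.

Let $U$ be the span of the $\lambda_{\alpha,j,k'}$ with $\alpha\in Z$, $j<n$ and $k'<k$. Put $L=2D$, and consider three Hermitian norms on $U$:
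$$A(\lambda)=\|\lambda\|_{7L},\qquad A_1(\lambda)=\|\lambda\|_L,\qquad A_2(\lambda)=\|\lambda(y^{6L}\,\cdot\,)\|_L .$$
We have $A_1,A_2\le A$.

Apply Lemma 4 to $Y$ with $R=x_0^{6L}$ and with $R=x_2^{6L}$. For $i=0,2$, the product formula gives $\prod_{\alpha\in Z}x_i[\alpha]\ge e^{-dh(\alpha)}$. Also $mDh(\alpha)\ll D^2B$ by (a). So the singular values of each of $A_1,A_2$ relative to $A$ are at most $1$, and have product at least $e^{-CD^2B}$ for a constant $C$.

Put $\kappa=5CD^2B/m$. It follows that there are subspaces $U^{(1)},U^{(2)}\subset U$ of codimension at most $m/5$ with
$$A_i\ge e^{-\kappa}A\quad\text{on }U^{(i)}.$$

Let $p=\lfloor n/2\rfloor$. The functionals with $j<n-p$ span a subspace of dimension at least $m/2$, and $\lambda\mapsto\lambda\circ\Theta^p$ maps it into $U$. Hence there is a non-zero $\lambda\in U^{(2)}$ with $\lambda'=\lambda\circ\Theta^p\in U^{(1)}$.

On $\mathcal P_L$ we have $\|\Theta\|\le2L$, and so $\|(\Theta+6L)^{-1}\|\le1/(4L)$. Since $\Theta(y^{6L}F)=y^{6L}(\Theta+6L)F$, we get
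$$A_1(\lambda')\le(2L)^pA_1(\lambda),\qquad A_2(\lambda')\ge(4L)^pA_2(\lambda).$$
Combining these inequalities,
$$(4L)^pe^{-\kappa}A(\lambda)\le A_2(\lambda')\le A(\lambda')\le e^\kappa A_1(\lambda')\le e^\kappa(2L)^pA(\lambda).$$
Thus $p\log2\le2\kappa$, which gives $mn\ll D^2B$. ∎

**Lemma 12.** For $2D\le L=O(D)$, the space $U_L(N(Z))$ is defined over $\mathbb Q$, and
$$\log H\big(U_L(N(Z))\big)\ll D^2B(\log D)^2 .$$

*Proof.* By (b), the $\lambda_{\alpha,j,k}$ with $\alpha\in Z$ and $(j,k)\in\Sigma$ form a Galois-stable basis of this space. By (7), the entries of $\lambda_{\alpha,j,k}$ are values at $\alpha$ of integer polynomials of degree at most $L$, whose coefficients have total modulus at most $2^LL^j$. So this row has height $O(D+Dh(\alpha)+j\log D)$.

Let $n_k=\#\{j:(j,k)\in\Sigma\}$. Lemma 1 gives
$$\log H\big(U_L(N(Z))\big)\ll|\Sigma|\,t(Z)+\log D\sum_kdn_k^2 .$$
The first term is $O(D^2B)$ by (a).

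The set $\Sigma$ is closed under decreasing either coordinate. So Lemma 11 gives $dn_k^2\ll D^2B/(k+1)$. Since $n_k=0$ for $k\ge D^2$, summation proves the lemma. ∎

### 7.3. Gel'fond's argument

Let $Z_D$ be the orbit of the point $\alpha^{(D)}$ from Proposition 9. We claim that $Z_D=Z_{D+1}$ for all large $D$.

Suppose not. Let $N=N(Z_D)$ and $N'=N(Z_{D+1})$, constructed at levels $D$ and $D+1$ respectively. Their supports are disjoint. Put $U=U_{5D}(N)$ and $U'=U_{5D}(N')$.

**The spaces $U$ and $U'$ are independent.** For each $\alpha'\in Z_{D+1}$, some element of $I_{2D}(N)$ is non-zero at $\alpha'$. If $\alpha'\notin X$, take $P$ or $Q$. Otherwise apply (b) to $N\cup\{\alpha'\}$.

A generic $F\in I_{2D}(N)$ is therefore invertible on $N'$. By (b) at level $D+1$, the space $F\mathcal P_{3D}$ maps onto $\mathcal O(N')$. Hence $I_{5D}(N)+I_{5D}(N')=\mathcal P_{5D}$, that is, $U\cap U'=0$.

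**They are close in many directions.** Put $\theta=e^{-\varepsilon V}$. We have $W_D\subset W_{D+1}$. By Proposition 9 and (8) at both levels, every $\lambda\in W_D$ is within $\theta\|\lambda\|_{5D}$ of both $U$ and $U'$. The projection of $W_D$ to $U$ thus has dimension at least $\varepsilon T$, and its unit vectors are within $4\theta$ of $U'$.

**Contradiction.** The wedge product of lattice bases of $U$ and $U'$ is a non-zero integer vector. Its norm equals $H(U)H(U')$ times the norm of the wedge product of orthonormal bases. Choose the orthonormal basis of $U$ to begin with a basis of the projection of $W_D$. Lemma 12 then gives
$$1\le H(U)H(U')(4\theta)^{\varepsilon T}\le\exp\big(O(D^2B(\log D)^2)-\varepsilon^2TV\big).$$
This contradicts (1), and proves the claim.

So the points $\alpha^{(D)}$ lie in one fixed finite set. Apply Lemma 6 to the component of $\Gamma$ at $\alpha^{(D)}$, whose length is at most $D^2$. It gives
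$$c_{\alpha^{(D)}}\gg D^\delta B .$$
But for any fixed $\alpha\ne\gamma$, the definition of proximity gives $c_\alpha=O(T)=o(B)$. This contradiction proves the Theorem in Case I. ∎
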